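\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title[A short proof of sharp $\ell^p$-improving for lattice spheres]
{A short proof of the sharp $\ell^p$-improving inequality for discrete spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Yang proved that averages over lattice spheres in $\Z^d$, $d\ge4$, are $\ell^p$-improving in the sharp range $(d+2)/d\le p\le2$. We give a short proof that is the same in every dimension. It uses no incidence theorem and no approximation formula for the spherical multiplier. Its only deep input is the classical bound for Kloosterman sums. The main new observation is that half of any weighted lattice sphere injects into $\mathbb F_q^d$ for some prime $q$ much smaller than the radius.
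\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge4$, let $\lambda=R^2$ be a positive integer, and put
\[
S=\{n\in\Z^d:|n|=R\},\qquad A_Rf=|S|^{-1}\,\one_S*f .
\]
We write $X\lesssim Y$ if $X\le C_dY$, and $X\lessapprox Y$ if $X\le C_{d,\eps}R^\eps Y$ for every $\eps>0$.

\begin{theorem}[Han--Yang \cite{HY}]\label{main}
Let $d\ge4$, and if $d=4$ assume $4\nmid\lambda$. For $\frac{d+2}{d}\le p\le2$,
\begin{equation}\label{improving}
\|A_Rf\|_{\ell^{p'}(\Z^d)}\lessapprox R^{-d(2/p-1)}\|f\|_{\ell^p(\Z^d)} .
\end{equation}
The exponent of $R$ and the lower endpoint for $p$ are sharp.
\end{theorem}

\subsection*{Previous work}
Hughes \cite{Hu} proved \eqref{improving} for $\frac{d+1}{d-1}\le p\le2$, with $\lambda$ odd if $d=4$. Kesler and Lacey \cite{KL} proved it for $\frac{d+1}{d-1}<p\le2$, with $R^\eps$ replaced by a constant depending on the number of prime factors of $\lambda$.

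To our knowledge, the only proof of the full range is that of \cite{HY}. It localizes to cubes and then has four parts. The first is an analytic estimate, built on a quoted approximation formula for the multiplier of $A_R$ with a Kloosterman-refined error term (see \cite{MSW,Ma}). The second and third treat even and odd dimensions separately, by expanding high moments of $\one_S*\one_E$ and estimating each affine rank. The fourth closes a remaining gap for $d=4$ by quoting a point--sphere incidence theorem of Szemer\'edi--Trotter type from Mudgal \cite{Mu}.

\subsection*{What is new}
Our contribution is a simpler proof of Theorem~\ref{main}. As in \cite{HY}, we count pairs at distance $R$. For finite $E,F\subset\Z^d$, join $x\in E$ to $y\in F$ if $x-y\in S$. Let $I=I(E,F)$ be the number of edges of this bipartite graph. If $I>0$, define $K\ge1$ by
\[
|E||F|=KI,
\]
so that $1/K$ is the edge density. In this notation the endpoint estimate for sets reads as follows.

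\begin{theorem}\label{count}
For every $d\ge4$, every $\lambda\ge1$, and all finite $E,F\subset\Z^d$ with $I>0$,
\begin{equation}\label{goal}
I\lessapprox R^{d-2}K^{d/2}.
\end{equation}
\end{theorem}

This is easy for $K\ge R^2$. Three short arguments cover the other values of $K$, with no case distinction on $d$.

\begin{itemize}
\item For $K\le R^{2/d}$ we intersect spheres greedily (\S\ref{greedy}). This replaces the moment expansion and both parity arguments.
\item For $R^{2/d}\le K\le R$ we reduce modulo one well-chosen prime (\S\ref{prime}). This is the main new idea. It removes the incidence theorem, and it allows the greedy argument to be crude.
\item For $R\le K\le R^2$ we cut the circle-method integral for $\one_S$ into two pieces and bound each directly (\S\ref{circle}). The resulting estimate is that of \cite{HY}, and it still rests on Kloosterman's method. However, we never extract a main term, so we need no approximation formula, smooth cutoffs, stationary phase or localization.
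\end{itemize}

No result of \cite{HY}, or of the earlier papers on spherical averages, is used.

\section{Classical facts}

Write $e(z)=e^{2\pi iz}$ and let $\tau$ be the divisor function, so that $\tau(m)\le C_\eps m^\eps$. A starred sum runs over the units $a$ modulo $q$, and $\bar a$ is the inverse of $a$. For $m\neq0$, the Ramanujan sum $c_q(m)=\sum^*_ae(am/q)$ satisfies $|c_q(m)|\le(q,m)$. Grouping the $q$ according to $(q,m)$ gives
\begin{equation}\label{gcd}
\sum_{q\le R}\frac{(q,m)}q\le\tau(|m|)(1+\log R).
\end{equation}
We use the Weil--Sali\'e bound \cite[Corollary 11.12 and \S12.3]{IK}: if $q$ is odd, $m,b\in\Z$, and $\chi$ is the trivial character or the Jacobi symbol modulo $q$, then
\begin{equation}\label{weil}
\Big|\sums_{a}\chi(a)\,e\Big(\frac{ma+b\bar a}q\Big)\Big|\le\tau(q)\,(q,m)^{1/2}q^{1/2}.
\end{equation}
The next two lemmas are well known (compare \cite{HZ} and \cite{Ma}). We prove them for completeness.

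\begin{lemma}\label{flat}
If $V\subset\R^d$ is an affine subspace of dimension $k\ge2$, then $|S\cap V|\lessapprox R^{k-2}$. In particular $|S|\lessapprox R^{d-2}$.
\end{lemma}

\begin{proof}
Some $k$ of the coordinates parametrize $V$. Fixing $k-2$ of them reduces the claim to $k=2$. We may assume that $S\cap V$ has three points, which cannot be collinear. Orthogonalizing their differences gives nonzero orthogonal $u,v\in\Z^d$, parallel to $V$, of length $O(R^3)$. A point $n\in S\cap V$ is determined by the integers $s=n\cdot u$ and $t=n\cdot v$. They satisfy $As^2+Bt^2=m$, where $A=|v|^2$, $B=|u|^2$ and $m=AB(\lambda-\operatorname{dist}(0,V)^2)$ are positive integers of size $O(R^{14})$. So $As+t\sqrt{-AB}$ is an algebraic integer of norm $Am$. The field $\mathbb Q(\sqrt{-AB})$ has at most $6$ units and at most $\tau(Am)$ ideals of that norm. Hence $|S\cap V|\le6\tau(Am)\lessapprox1$.
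\end{proof}

For $\ell\in\Z^d$ define the Gauss sum $G_q(a,\ell)=\sum_{u\in(\Z/q\Z)^d}e\big((a|u|^2+\ell\cdot u)/q\big)$.

\begin{lemma}\label{kloost}
Let $q=2^kr$ with $r$ odd, and let $J$ be a set of consecutive residues modulo $q$. Then
\[
\Big|\sums_{\bar a\in J}e(-a\lambda/q)\,G_q(a,\ell)\Big|
\lesssim\tau(q)\log(2q)\,(q,2^k\lambda)^{1/2}\,q^{(d+1)/2}.
\]
\end{lemma}

\begin{proof}
We have $\one_J(x)=\sum_{b\bmod q}\gamma_be(bx/q)$ with $\sum_b|\gamma_b|\lesssim\log 2q$. So it suffices to bound
\[
W_q=\sums_a e\big((b\bar a-a\lambda)/q\big)\,G_q(a,\ell)
\]
uniformly in $b$ and $\ell$. By the Chinese remainder theorem $W_q=W_{2^k}W_r$, where the factors have the same $\lambda$ but other values of $b$ and $\ell$. The standard bound $|G_q|\le(2q)^{d/2}$ gives $|W_{2^k}|\lesssim2^{k/2}\,2^{k(d+1)/2}$. Completing the square gives $G_r(a,\ell)=g^d\left(\frac ar\right)^de(-\overline{4a}\,|\ell|^2/r)$, where $|g|=r^{1/2}$ and $g$ does not depend on $a$. So \eqref{weil} gives $|W_r|\le\tau(r)(r,\lambda)^{1/2}r^{(d+1)/2}$. Finally, $2^k(r,\lambda)=(q,2^k\lambda)$.
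\end{proof}

\section{Proof of Theorem \ref{count}}

Put $\gamma=\frac d{d+2}$. Then \eqref{goal} is equivalent to
\begin{equation}\label{restricted}
\frac{I(E,F)}{(|E||F|)^\gamma}\lessapprox R^{2(d-2)/(d+2)} .
\end{equation}
Replace $E$ and $F$ by nonempty subsets that maximize the left side, and let $I$ and $K$ refer to the new pair. By symmetry assume $|F|\le|E|$. Deleting a point $x\in E$ does not increase the ratio, so $I-\deg x\le I(1-1/|E|)^\gamma\le I-\gamma I/|E|$. Hence
\begin{equation}\label{degree}
\deg x\ge\frac{I}{2|E|}=\frac{|F|}{2K}\qquad\text{for every }x\in E.
\end{equation}

Since $I\le|S|\min(|E|,|F|)\le|S|\sqrt{KI}$, Lemma~\ref{flat} gives $I\lessapprox R^{2d-4}K$. This proves \eqref{goal} if $K\ge R^2$ or if $R$ is bounded. From now on $K\le R^2$, and $R$ is large in terms of $d$.

\subsection{The range $K\le R^{2/d}$: greedy intersection}\label{greedy}

Let $j\le d-1$ be the largest integer for which there are affinely independent $y_1,\dots,y_j\in F$ whose set $E'$ of common neighbours in $E$ satisfies
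\[
|E'|\ge(4K)^{-j}|E|.
\]
We allow $j=0$, with $E'=E$. Call $y\in F$ \emph{popular} if it has at least $|E'|/(4K)$ neighbours in $E'$. By \eqref{degree}, at least $|E'||F|/(2K)$ edges leave $E'$. At most $|E'||F|/(4K)$ of them end at unpopular points. So at least $|F|/(4K)$ points are popular. If $j<d-1$, then by maximality every popular point lies in the affine hull of $y_1,\dots,y_j$. In particular $j\ge1$.

Each $n\in E'-y_1$ lies in $S$ and satisfies the $j-1$ independent linear equations $2n\cdot(y_i-y_1)=|y_i-y_1|^2$, $2\le i\le j$. Lemma~\ref{flat}, with $k=d-j+1$, gives
\[
|E|\lesssim K^j|E'|\lessapprox K^jR^{d-1-j}.
\]

If $j\le d/2$, then $j<d-1$. The popular points therefore lie in an affine subspace of dimension $j-1$, and they are within $2R$ of $y_1$. So there are $O(R^{j-1})$ of them, and $|F|\lesssim KR^{j-1}$. Thus
\[
I=|E||F|/K\lessapprox R^{d-2}K^j\le R^{d-2}K^{d/2}.
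\]
Otherwise $2j\ge d+1$. Using $|F|\le|E|$ and $K\le K^{d/2}\le R$, we get
\[
I\le|E|^2/K\lessapprox R^{2d-2}(K/R)^{2j}/K\le R^{d-3}K^d\le R^{d-2}K^{d/2}.
\]

\subsection{The range $R^{2/d}\le K\le R$: reduction modulo a prime}\label{prime}

Put $P=4K+R^{(d+1)/(d+2)}$, and let $\mathcal P$ be the set of primes in $(P,2P]$ that do not divide $\lambda$. Since $P^3>\lambda$, at most two primes are excluded. So $|\mathcal P|\gtrsim P/\log P$ by Chebyshev's estimate.

Call $q\in\mathcal P$ \emph{bad} for $n\in S$ if another point of $S$ is congruent to $n$ modulo $q$, and \emph{good} otherwise. If $q$ is bad, write the other point as $n-qh$, with $h\in\Z^d$ and $0<|h|\le2R/P$. The equation $|n-qh|^2=|n|^2$ gives
\[
q=\frac{2\,n\cdot h}{|h|^2}.
\]
\emph{Thus $h$ determines $q$.} So the number of primes that are bad for a given $n$ is at most $(6R/P)^d\lesssim P^{d/(d+1)}$. For large $R$ this is less than $|\mathcal P|/2$. By averaging, some $q\in\mathcal P$ is good for $x-y$ for at least half of the edges $(x,y)$. Fix this $q$ and call these edges good.

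For $u\in\mathbb F_q^d$, let $E_u$ and $F_u$ be the parts of $E$ and $F$ in the residue class $u$. Put $f(u)=|E_u|^{1/2}$ and $g(u)=|F_u|^{1/2}$. There is no edge between $E_u$ and $F_v$ unless $|u-v|^2=\lambda$ in $\mathbb F_q$. All good edges between $E_u$ and $F_v$ have the same difference $x-y$, so they form a matching. Their number is therefore at most $\min(|E_u|,|F_v|)\le f(u)g(v)$. Hence
\[
\frac I2\le\sum_{|u-v|^2=\lambda}f(u)g(v)
=\frac{\|f\|_1\|g\|_1}q+\sum_{u,v}\nu(u-v)f(u)g(v),
\]
where $\nu(u)=q^{-1}\sum^*_ae\big(a(|u|^2-\lambda)/q\big)$.

The first term is at most $|E||F|/q=KI/q\le I/4$. For the second, Lemma~\ref{kloost} gives, for every $\ell$,
\[
\Big|\sum_u\nu(u)e(\ell\cdot u/q)\Big|
=\frac1q\Big|\sums_ae(-a\lambda/q)G_q(a,\ell)\Big|\lessapprox q^{(d-1)/2}.
\]
By Plancherel's theorem, $I\lessapprox q^{(d-1)/2}\|f\|_2\|g\|_2=q^{(d-1)/2}\sqrt{KI}$. That is,
\[
I\lessapprox KP^{d-1}\lesssim K^d+KR^{d-2+\frac3{d+2}}.
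\]
This implies \eqref{goal}, because for $d\ge4$ and $K$ in the present range,
\[
K^{d/2}\le R^{d/2}\le R^{d-2}
\qquad\text{and}\qquad
R^{\frac3{d+2}}\le R^{1/2}\le K^{d/4}\le K^{d/2-1}.
\]

\subsection{The range $R\le K\le R^2$: the circle method}\label{circle}

Recall the Farey dissection of order $Q=\lfloor R\rfloor$ \cite[Chapter 20]{IK}. The circle $\R/\Z$ is partitioned into the arcs
\[
\Big\{\frac aq+\beta:\ -\frac1{qs_-}<\beta\le\frac1{qs_+}\Big\},
\qquad q\le Q,\quad a\in(\Z/q\Z)^\times,
\]
where $s_\pm$ is the integer in $(Q,Q+q]$ congruent to $\mp\bar a$ modulo $q$. For fixed $q$ and $\beta$, these inequalities say that $\bar a$ lies in a set $J(q,\beta)$ of consecutive residues. Since $R<s_\pm\le2R$, this set is empty if $|\beta|\ge1/(qR)$, and it contains all residues if $|\beta|<1/(2qR)$.

For $n\in\Z^d$ write $m=|n|^2-\lambda$, and put $w=\beta+i/\lambda$. Then
\[
\one_S(n)=\int_0^1e\big(m(\alpha+i/\lambda)\big)\,d\alpha
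=\sum_{q\le R}\int_\R\ \sums_{\bar a\in J(q,\beta)}e\big(m(a/q+w)\big)\,d\beta .
\]
Let $T\ge2R$. Split $\one_S=L+H$, where $L$ is the contribution of $|w|<1/(qT)$ and $H$ is the rest. Both decay like a Gaussian in $n$. We bound $L$ pointwise and $H$ on the Fourier side.

\smallskip\noindent\emph{The bound for $L$.}
If $|w|<1/(qT)$, then $q<\lambda/T$ and the sum over $a$ is complete. Therefore
\[
|L(n)|\le\frac2T\,e^{-2\pi m/\lambda}\sum_{q<\lambda/T}\frac{|c_q(m)|}q .
\]
For $m=0$ this is at most $2\lambda/T^2\le1/2$. For $m\ne0$ we use \eqref{gcd}, and note that $\tau(|m|)e^{-2\pi m/\lambda}\lessapprox1$ because $m\ge-\lambda$. So there is a number $D$, independent of $T$, with $1\le D\lessapprox1$ and
\begin{equation}\label{low}
|L|\le1/2\ \text{ on }S,\qquad|L|\le D/T\ \text{ off }S.
\end{equation}

\smallskip\noindent\emph{The bound for $\widehat H(\xi)=\sum_nH(n)e(n\cdot\xi)$.}
Insert the expansion
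\[
e(a|n|^2/q)=q^{-d}\sum_{\ell\bmod q}G_q(a,\ell)\,e(-\ell\cdot n/q)
\]
and apply Poisson summation to the Gaussian $e(w|n|^2)$. This gives
\[
\widehat H(\xi)=\sum_{q\le R}\int_{|w|\ge\frac1{qT}}
\frac{e(-\lambda w)}{q^d(-2iw)^{d/2}}
\sum_{\ell\in\Z^d}e\Big(-\frac{|\xi-\ell/q|^2}{4w}\Big)
\sums_{\bar a\in J(q,\beta)}e(-a\lambda/q)\,G_q(a,\ell)\,d\beta .
\]
Here $|e(-\lambda w)|=e^{2\pi}$. By Lemma~\ref{kloost}, the sum over $a$ is $\lessapprox q^{(d+1)/2}(q,\Lambda)$ in absolute value, where $\Lambda=2^{\lfloor\log_2R\rfloor}\lambda$. That sum is empty unless $|\beta|<1/(qR)$. In that case $\lambda q^2|w|^2\le2$, and so
\[
\sum_{\ell\in\Z^d}\Big|e\Big(-\frac{|\xi-\ell/q|^2}{4w}\Big)\Big|
=\sum_{\ell\in\Z^d}\exp\Big(-\frac{\pi|q\xi-\ell|^2}{2\lambda q^2|w|^2}\Big)\lesssim1 .
\]
The remaining integral is
\[
\int_{|w|\ge\frac1{qT}}|w|^{-d/2}\,d\beta
\le(qT)^{(d-3)/2}\int_\R|\beta+i/\lambda|^{-3/2}\,d\beta\lesssim(qT)^{(d-3)/2}R .
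\]
The powers of $q$ combine to $q^{-1}$, so \eqref{gcd} gives
\begin{equation}\label{high}
\|\widehat H\|_\infty\lessapprox RT^{(d-3)/2}\sum_{q\le R}\frac{(q,\Lambda)}q\lessapprox RT^{(d-3)/2}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Sum $\one_S(x-y)=L(x-y)+H(x-y)$ over $E\times F$. By \eqref{low} and Plancherel's theorem,
\[
I\le\frac I2+\frac DT\,KI+\|\widehat H\|_\infty\sqrt{KI}.
\]
Take $T=4DK$, which is at least $2R$. The first two terms then total $3I/4$. By \eqref{high} and $K\le R^2$,
\[
I\le16K\|\widehat H\|_\infty^2\lessapprox R^2K^{d-2}=R^2K^{(d-4)/2}K^{d/2}\le R^{d-2}K^{d/2}.
\]
This completes the proof of Theorem~\ref{count}. \qed

\section{Proof of Theorem \ref{main}}

First let $p=1/\gamma=(d+2)/d$, so that $p\le3/2$. Let $f,g\ge0$ with $\|f\|_p=\|g\|_p=1$. Then $f,g\le1$ and $\|f\|_2,\|g\|_2\le1$. The part of $f$ where $f\le R^{-4d}$ has $\ell^2$ norm at most $R^{-4d(1-p/2)}\le R^{-d}$. It therefore contributes at most $|S|R^{-d}\lesssim1$ to $\langle\one_S*f,g\rangle$. The rest of $f$ is bounded by a sum of $O(\log2R)$ functions $2^{-i}\one_{E_i}$, where $E_i=\{2^{-i-1}<f\le2^{-i}\}$ and $2^{-i}|E_i|^{1/p}\le2$. Decompose $g$ in the same way and apply \eqref{restricted} to each pair of level sets. We obtain
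\[
\langle\one_S*f,g\rangle\lessapprox R^{2(d-2)/(d+2)}.
\]
Under the hypotheses of Theorem~\ref{main} we have $|S|\gtrsim R^{d-2}$, by the classical theorems of Jacobi ($d=4$) and Hardy ($d\ge5$); see \cite{Gr}. Hence $\|A_R\|_{p\to p'}\lessapprox R^{-d(d-2)/(d+2)}$, which is \eqref{improving} at the endpoint. Riesz--Thorin interpolation with $\|A_R\|_{2\to2}\le1$ gives the whole range.

Sharpness follows from the usual two examples. If $f$ is the indicator of $[-2R,2R]^d\cap\Z^d$, then $A_Rf=1$ on $[-R,R]^d\cap\Z^d$. So $\|A_R\|_{p\to p'}\gtrsim R^{-d(2/p-1)}$. If $f=\one_{\{0\}}$, then $\|A_Rf\|_{p'}=|S|^{-1/p}$. Since $|S|\lessapprox R^{d-2}$, the estimate \eqref{improving} forces $(d-2)/p\ge d(2/p-1)$, that is, $p\ge(d+2)/d$. \qed

\section*{Sources of the ideas}

The plan of proving the estimate for sets, by Fourier analysis in one range and by counting lattice points on intersections of spheres in another, is due to Han and Yang \cite{HY}. The argument of \S\ref{greedy} is in the spirit of work on complete bipartite subgraphs of dense incidence graphs \cite{AS,SS}. In \S\ref{prime}, the Fourier estimate in $\mathbb F_q^d$ is that of Iosevich and Rudnev \cite{IR}, and counting collisions over many primes recalls Gallagher's larger sieve \cite{Ga}. We have not seen the matching argument, with a prime below the radius, elsewhere. In \S\ref{circle}, the treatment of the Farey arcs is Kloosterman's \cite{Kl}, the Gaussian weight is as in \cite{MSW}, and kernel splittings of this kind go back to Bourgain \cite{Bo}. Absorbing the values of $L$ on $S$ into the left side is a device of Kesler, Lacey and Mena \cite{KLM}, also used in \cite{HY}.

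\end{document}
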